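# The number of mergers needed for Bayesian model selection of the neutron star equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many binary neutron star (BNS) mergers the best possible analysis needs to distinguish two equations of state (EOSs). Let $a_k$ be the cosine coefficients of the difference between their mass–tidal deformability curves, and let $\rho_0$ be the smallest signal-to-noise ratio (SNR) in the catalog. We prove that of order $\ln(1/\alpha)/\mathcal D^2$ events are necessary and sufficient for an error probability $\alpha$, where $\mathcal D^2=\rho_0^3\sum_k a_k^2/(\rho_0+k)$. The result holds for all Lipschitz curves, a known mass population and nonlinear waveforms in Gaussian noise. It uses no Fisher-matrix approximation. It recovers the empirical $L_2$ criterion for broad differences between curves and shows that this criterion can be wrong by an unbounded factor for narrow ones. The joint evidence attains the optimum. The product of the two component mass–deformability evidences, previously found to be the most efficient choice, can instead favor the softer EOS whatever the data.

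## I. Introduction

The tidal deformabilities $\Lambda_1,\Lambda_2$ of two merging neutron stars enter the gravitational-wave phase mainly through one combination, $\tilde\Lambda$ [1]. An EOS fixes a curve $\Lambda(m)$, so EOS models can be ranked by the evidence that a catalog of mergers gives to their curves [2,3]. One then wants to know which evidence to compute and how large the catalog must be.

Kashyap et al. [4] studied both questions with simulated signals and eleven EOSs. Of the three evidences they compared, the product of the marginal evidences in the $m_1$–$\Lambda_1$ and $m_2$–$\Lambda_2$ planes needed the fewest events. They found that the Bayes factor of a wrong model declines at a rate set by the detector sensitivity and by the $L_2$ distance between the curves. For $L_2>0.5$ they estimated about 20, 10 and 5 events for three successive detector networks. They cautioned that $L_2$ is an incomplete measure and left other distances for future work.

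Later work has not settled which distance is the right one. Dubey et al. [5] extended the method to neutron star–black hole mergers. They found that the $L_2$ ordering of models can disagree with the evidence ordering, and suggested weighting by the mass distribution as the cause. Imam [6] calibrated the single-event law $\Delta\ln Z\propto(\rho\,\Delta\tilde\Lambda)^2$, which follows from the distinguishability criterion of Ref. [7] in the Laplace approximation. Summed over a catalog, that law again gives a distance of $L_2$ type. Other forecasts use Fisher matrices [8,9] or hierarchical simulations [10,11]. The relative importance of loud and quiet events is discussed in Refs. [12,13].

Statistically, this is a regression problem with errors in the independent variable. Gaussian errors of fixed size give logarithmic convergence rates [14], and observations of unequal precision can improve on them [15]. Here the precision follows the SNR distribution, the signal is nonlinear in the parameters, and each event mixes two points of the curve.

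In this work we prove matching upper and lower bounds on the required number of events, for every pair of Lipschitz curves and over all methods of analysis. To our knowledge, no such bounds were available for EOS selection. The work is entirely analytic. We do not evaluate the constants, so the bounds give the dependence on the curves, the sensitivity and the confidence level, but not a numerical forecast for a given network.

Section II sets up the evidences and the distance. Section III gives the results, and Sec. IV summarizes them. The longer proofs are in the appendices.

## II. Evidence calculations for a population of BNS mergers

### A. Signal model and population

Masses lie in $I=[m_l,m_u]$ with $m_l>0$. We choose the mass unit so that $m_u-m_l=\pi$. An EOS model is a curve on $I$ with values in a fixed compact interval $J$ and Lipschitz constant at most $L$. Kinks are allowed, but jumps are not.

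The whitened data of one event form a finite-dimensional vector

$$
d=\rho\,h(m_1,m_2,\Lambda_1,\Lambda_2,\xi)+n,\qquad |h|=1. \tag{1}
$$

Here $n$ is standard Gaussian noise, $\rho$ is the optimal SNR, and $\xi$ collects the spins and extrinsic parameters. None of the source parameters is known to the analyst. We write $m=(m_1,m_2)$ and $y=(\mathcal M,\eta)$ for the chirp mass and symmetric mass ratio. Also,

$$
\tilde\Lambda=w_1\Lambda_1+w_2\Lambda_2,\qquad w(m,m')=\frac{16}{13}\frac{(m+12m')m^4}{(m+m')^5}, \tag{2}
$$

with $w_1=w(m_1,m_2)$ and $w_2=w(m_2,m_1)$. We make three assumptions.

**(A1) Smoothness.** The waveform is twice continuously differentiable in $(m_1,m_2,\Lambda_1,\Lambda_2)\in I^2\times J^2$, with derivatives bounded uniformly in $\xi$.

**(A2) Measurability.** There is a smooth, compactly supported map $\Theta$ on the data space such that $\Theta(\lambda h)=(\mathcal M,\eta,\tilde\Lambda)$ for all source parameters and all $1/2\le\lambda\le4$.

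**(A3) Population.** Events are independent, and the law of $(\rho,m,\xi)$ is known and common to all models. The SNR is independent of $(m,\xi)$ and has density $3\rho_0^3\rho^{-4}$ on $[\rho_0,\infty)$, where $\rho_0\ge1$. The conditional mass density $\mu(m|\xi)$ on $I^2$ is Lipschitz and lies between two positive constants, uniformly in $\xi$. The stars are labeled at random, so the marginal density $\bar\mu(m)$ is symmetric. It is smooth on the closed triangle $m_1\ge m_2$.

Assumption (A2) says that a noiseless signal determines $\mathcal M$, $\eta$ and $\tilde\Lambda$ smoothly. The spins and the separate $\Lambda_i$ may be degenerate. Appendix A verifies (A1) and (A2) for post-Newtonian (PN) inspiral waveforms. The SNR law is that of sources uniform in Euclidean volume [16]. A truncated double-Gaussian mass distribution, as used in Ref. [4], meets the conditions on $\mu$.

### B. Evidence in the joint space and in subspaces

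The joint evidence for a model $A$ is the probability density of the data,

$$
Z_A(d)=\mathbb E_{\rho,m,\xi}\;\gamma\big(d-\rho\,h(m,\Lambda_A(m_1),\Lambda_A(m_2),\xi)\big), \tag{3}
$$

where $\gamma$ is the standard Gaussian density. This is the four-dimensional evidence of Ref. [4] with the population as the prior. The subspace evidence of that reference is $Z_{A,1}Z_{A,2}$, where

$$
Z_{A,i}=\int p\big(m_i,\Lambda_A(m_i)\,|\,d\big)\,dm_i \tag{4}
$$

and $p(m_i,\Lambda_i|d)$ is a marginal of the EOS-agnostic posterior.

### C. Combining evidence from many events

Let $N_\alpha(A,B)$ be the smallest number of events for which some rule chooses between $A$ and $B$ with its two error probabilities summing to at most $\alpha$.

By the Neyman–Pearson lemma, this sum is minimized by choosing the model with the larger product of joint evidences. For $N$ events the minimum, $e_N^{\min}$, satisfies (Ref. [17], Sec. 2.4)

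$$
\tfrac12(1-H^2)^{2N}\le e_N^{\min}\le(1-H^2)^N,\qquad H^2=1-\int\sqrt{Z_AZ_B}. \tag{5}
$$

The task is therefore to express the Hellinger distance $H$ in terms of the two curves.

### D. A distance between EOS models

Put $\Delta=\Lambda_B-\Lambda_A$ and expand it as $\Delta=\sum_{k\ge0}a_ke_k$ in the orthonormal basis

$$
e_0=\pi^{-1/2},\qquad e_k=\sqrt{2/\pi}\,\cos k(m-m_l).
$$

We define

$$
\mathcal D^2=\rho_0^3\sum_{k\ge0}\frac{a_k^2}{\rho_0+k}. \tag{6}
$$

This is the square of a Sobolev norm of order $-1/2$. It can be computed from two tabulated curves with one cosine transform.

Unmarked norms of functions are $L^2$ norms. The distance of Ref. [4] is $L_2=\|\Delta\|^2/(\|\Lambda_A\|\,\|\Lambda_B\|)$, which is comparable to $\sum_k a_k^2$ for curves bounded away from zero.

## III. Results

### A. Number of events required

The positive constants $c,C$ may change from line to line. They depend only on $h$, $\Theta$, the data dimension, $I$, $J$, $L$, the law of $(m,\xi)$ and the number $\Gamma$ below. They do not depend on the two curves, on $\rho_0$ or on $\alpha$. The symbol $\asymp$ means equality up to such constants.

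**Theorem 1.** *Assume (A1)–(A3) and fix $\Gamma>0$. For any two distinct models with $\rho_0\|\Delta\|_\infty\le\Gamma$,*

$$
c\,\mathcal D^2\le H^2\le C\,\mathcal D^2. \tag{7}
$$

*Consequently, for $0<\alpha\le1/4$,*

$$
N_\alpha(A,B)\asymp\frac{\ln(1/\alpha)}{\mathcal D^2}, \tag{8}
$$

*and the joint evidence attains $N_\alpha$.*

For a given detector, every pair of models satisfies the hypothesis with $\Gamma=\rho_0|J|$. The hypothesis matters only for uniformity as $\rho_0\to\infty$.

*Proof.* The upper and lower bounds in Eq. (7) are proved in Appendices B and C. To deduce Eq. (8), let $h_A,h_B$ be the waveforms of the same binary under the two models. Joint concavity of $\int\sqrt{Z_AZ_B}$, Jensen's inequality and $\mathbb E\rho^2=3\rho_0^2$ give

$$
1-H^2\ge\mathbb E\,e^{-\rho^2|h_A-h_B|^2/8}\ge e^{-C\Gamma^2}.
$$

Hence $-\ln(1-H^2)\asymp H^2\asymp\mathcal D^2$. Equation (5) now gives Eq. (8), because $\ln(1/2\alpha)\ge\frac12\ln(1/\alpha)$ for $\alpha\le1/4$. Rounding $N$ up to an integer is harmless since $\mathcal D^2\le\pi\Gamma^2$. ∎

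The proofs also show which parameters matter. The lower bound on $H$ uses only point estimates of $\mathcal M$, $\eta$, $\tilde\Lambda$ and the SNR. The upper bound holds even if the true SNR, spins and extrinsic parameters are revealed. Thus the degeneracy of $\Lambda_1$ and $\Lambda_2$ within $\tilde\Lambda$, raised as a fundamental limitation in Ref. [4], costs at most a constant factor.

The theorem extends to a list of $N_m$ candidates that contains the true model $A$. For $\beta\ge1$, Markov's inequality gives

$$
\Pr{}_A\Big[\prod Z_B/Z_A\ge1/\beta\Big]\le\sqrt\beta\,(1-H^2)^N.
$$

By a union bound, $N\ge C\ln(N_m\sqrt\beta/\alpha)/\mathcal D_*^2$ events suffice to disfavor, by a Bayes factor $\beta$, all candidates with $\mathcal D\ge\mathcal D_*$ that meet the hypothesis. This holds with probability at least $1-\alpha$.

### B. Origin of the weight

A solvable one-star example explains Eq. (6). It is not used in the proofs. Let $m$ be uniform on a circle, with $\Lambda=a\cos km$ and $k\ge1$. Measure $m$ and $\Lambda$ with independent Gaussian errors $\sigma_m/\rho$ and $\sigma_\Lambda/\rho$, with $\rho$ known.

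Averaging over the posterior of $m$ damps the cosine by $e^{-k^2\sigma_m^2/2\rho^2}$. The Fisher information for $a$ at $a=0$ is therefore

$$
\int_{\rho_0}^\infty\frac{3\rho_0^3}{\rho^4}\,\frac{\rho^2}{2\sigma_\Lambda^2}\,e^{-k^2\sigma_m^2/\rho^2}d\rho
=\frac{3\rho_0^2}{2\sigma_\Lambda^2}\,\frac{\sqrt\pi\,\mathrm{erf}(u)}{2u},\qquad u=\frac{k\sigma_m}{\rho_0}. \tag{9}
$$

At fixed SNR, fine structure is suppressed exponentially. The rare loud events soften this suppression to $1/k$. The crossover lies at the mass resolution of a threshold event.

### C. Comparison with the $L_2$ criterion

**Corollary 2.** *In the setting of Theorem 1, put $\varepsilon=\rho_0\|\Delta\|$. Then*

$$
\frac{c}{\varepsilon^2}\le\frac{N_\alpha}{\ln(1/\alpha)}\le C\left(\frac1{\varepsilon^2}+\frac{\|\Delta'\|}{\varepsilon^3}\right)\le\frac{C}{\varepsilon^3}. \tag{10}
$$

*Both orders $\varepsilon^{-2}$ and $\varepsilon^{-3}$ occur as $\varepsilon\to0$, even among decreasing curves.*

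*Proof.* Clearly $\mathcal D^2\le\varepsilon^2$. With weights $a_k^2/\|\Delta\|^2$, the mean of $k$ is at most $\|\Delta'\|/\|\Delta\|$, because $\sum k^2a_k^2=\|\Delta'\|^2$. Jensen's inequality then gives $\mathcal D^2\ge\varepsilon^2/(1+\|\Delta'\|/\varepsilon)$. The last step in Eq. (10) uses $\|\Delta'\|\le2L\sqrt\pi$ and $\varepsilon\le\sqrt\pi\,\Gamma$.

For sharpness, take $\Lambda_A$ linear and decreasing, with slope above $-L$ and values inside $J$. Let $\Delta=(\varepsilon/\rho_0)e_k$. The choice $k=0$ gives $\mathcal D^2=\varepsilon^2$. The choice $k=\lceil\delta\rho_0/\varepsilon\rceil$ gives $\mathcal D^2\asymp\varepsilon^3$. In that case $|\Delta'|\le\delta+\varepsilon/\rho_0$, so $\Lambda_B$ is admissible and decreasing for a small fixed $\delta$ and all small $\varepsilon$. ∎

The required catalog size thus ranges from $L_2^{-1}$ to $L_2^{-3/2}$, and no function of $L_2$ alone predicts it within a constant factor. This is true even for a uniform mass distribution, so weighting $L_2$ by the population does not repair it. We do not claim that the oscillating curves used for sharpness arise from a causal EOS. Theorem 1 applies to physical pairs regardless.

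The dependence on sensitivity also changes with the shape of $\Delta$. Lowering the noise uniformly for the same sources increases $\rho_0$. The required number of events falls as $\rho_0^{-2}$ for broad differences ($k\ll\rho_0$) and as $\rho_0^{-3}$ for narrow ones ($k\gg\rho_0$).

### D. Models that separate only at high mass

Pairs such as DD2 and BHB agree below the mass at which a new species appears, and Ref. [4] found them hard to separate. We model such a pair by

$$
\Delta=\sigma\max(0,\,m-m_u+\ell),\qquad 0<\ell\le1,\quad\rho_0|\sigma|\ell\le\Gamma .
$$

Then $a_0=\sigma\ell^2/(2\sqrt\pi)$ and $a_k=(-1)^k\sqrt{2/\pi}\,\sigma(1-\cos k\ell)/k^2$.

For $k\le1/\ell$ we have $a_k^2\asymp\sigma^2\ell^4$, and the sum of $1/(\rho_0+k)$ over these $k$ is $\asymp\ln(1+1/\rho_0\ell)$. The remaining terms of $\sum a_k^2/(\rho_0+k)$ total at most $C\sigma^2\ell^4/(1+\rho_0\ell)$, which is absorbed because $1/(1+x)\le\ln(1+1/x)$. Therefore

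$$
N_\alpha\asymp\frac{\ln(1/\alpha)}{\rho_0^3\,\sigma^2\ell^4\,\ln(1+1/\rho_0\ell)}. \tag{11}
$$

The $L_2$ criterion predicts $N_\alpha\propto\ell^{-3}$, which is correct when $\rho_0\ell\gtrsim1$. For a later onset, the growth is $\ell^{-4}$ up to a logarithm.

### E. Efficacy of the subspace evidence

By Sec. II C, no subspace evidence can need fewer events than the exactly computed joint evidence. The product of marginals can also fail outright.

**Proposition 3.** *Suppose the likelihood depends on $\Lambda_1,\Lambda_2$ only through $\tilde\Lambda$. Let the EOS-agnostic prior be uniform on $[0,\Lambda_*]^2$ and independent of the other parameters. Write $p=p(m_1,m_2,\Lambda_1,\Lambda_2|d)$. For curves with values in $[0,\Lambda_*]$ and for every $d$,*

$$
Z_{B,1}-Z_{A,1}=\int dm\,\frac{w_1}{w_2}\int_{\Lambda_B(m_1)}^{\Lambda_A(m_1)}d\Lambda_1\,\Big[p\big|_{\Lambda_2=0}-p\big|_{\Lambda_2=\Lambda_*}\Big]. \tag{12}
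$$

*The same identity holds with the stars exchanged.*

*Proof.* Inside the prior box, $w_2\,\partial p/\partial\Lambda_1=w_1\,\partial p/\partial\Lambda_2$. Integrate this over $\Lambda_2\in[0,\Lambda_*]$, then over $\Lambda_1$ between the curves, and then over the masses. ∎

Suppose $\Lambda_B\le\Lambda_A$ everywhere. The stiffer model $A$ can then win only through posterior density on the artificial upper edge of the prior. For a likelihood that is Gaussian in $\tilde\Lambda$, that term vanishes as $\Lambda_*\to\infty$. The softer model then has the larger subspace evidence in every event, whichever model is true.

The simulations of Ref. [4] include spin-induced quadrupoles, which break the exact degeneracy, so Eq. (12) does not describe those runs directly. It does show that their ranking of methods is not general. Related prior effects were discussed by Kastaun and Ohme [18].

## IV. Conclusions and summary

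We have replaced the empirical relation between EOS distinguishability and $L_2$ distance with a two-sided theorem. Its main consequences are these.

- The optimal number of mergers is of order $\ln(1/\alpha)/\mathcal D^2$, uniformly over pairs of Lipschitz curves.
- The $L_2$ criterion has the right scaling when $\|\Delta'\|\lesssim\rho_0\|\Delta\|$. In general, the catalog size lies between $L_2^{-1}$ and $L_2^{-3/2}$, and both orders occur.
- The joint evidence is optimal, and estimates of $(\mathcal M,\eta,\tilde\Lambda)$ and the SNR suffice up to a constant factor. The product of marginal evidences can fail at any catalog size.

The analysis assumes an exact waveform, a Euclidean source distribution and a known population on a common mass range. It omits information from EOS-dependent maximum masses and excludes discontinuous curves. If the population is unknown, the necessary number of events remains a lower bound, but sufficiency is not proved here.

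## Appendix A: Post-Newtonian waveforms

Take the aligned-spin TaylorF2 waveform on a fixed frequency band, with $\xi$ in a compact set. Include point-particle and spin terms through 3.5PN order and tidal terms from 5PN order [19]. Any spin-induced quadrupole is taken to be smooth in $\Lambda_i$. Assumption (A1) is immediate.

For (A2), first consider one detector. The phase $\Psi(f)$ is a linear combination of finitely many functions $f^{p/3}$ and $f^{p/3}\ln f$. Assume the bins are fine enough that each phase increment between adjacent bins stays in a fixed closed interval shorter than $2\pi$. These increments are then smooth functions of the data near the set $\{\lambda h\}$.

The phase is an exponential polynomial in $\ln f$, and a nonzero exponential polynomial has fewer real zeros than coefficients. With enough bins, the increments therefore determine all nonconstant coefficients linearly. Those of $f^{-5/3}$, $f^{-1}$ and $f^{5/3}$ are

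$$
\frac{3}{128}(\pi\mathcal M)^{-5/3},\qquad
\frac{5}{96\pi\mathcal M}\,\eta^{-2/5}\Big(\frac{743}{336}+\frac{11\eta}{4}\Big),\qquad
-\frac{117}{256}\frac{(\pi\mathcal M)^{5/3}}{\eta^2}\tilde\Lambda .
$$

The second has a nonzero $\eta$ derivative for $0<\eta<1/2$. The three thus give $\mathcal M$, $\eta$ and $\tilde\Lambda$ smoothly, and multiplying by a cutoff gives $\Theta$.

In a network of $n_D$ detectors, at least one holds a fraction $1/n_D$ of the signal power. A partition of unity then combines the single-detector maps. We have not checked (A2) for waveforms calibrated to numerical relativity.

## Appendix B: Upper bound on the Hellinger distance

For $0<\tau\le1$ define

$$
K(\tau)^2=\sum_k\frac{a_k^2}{1+k^2\tau^2}.
$$

We use a standard splitting from interpolation theory [20]. Let $u=\sum_{k\tau\le1}a_ke_k$ and $v(m)=\int_{m_l}^m(\Delta-u)$. Then $v$ is a sine series, and

$$
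\Delta=u+v',\qquad v(m_l)=v(m_u)=0,\qquad\|u\|^2+\tau^{-2}\|v\|^2\le2K(\tau)^2. \tag{B1}
$$

Write $\partial_i$ for the total derivative in $m_i$. Integration by parts gives, for any Lipschitz function $\psi$ on $I^2$,

$$
\Big|\int\Delta(m_i)\psi\,dm\Big|\le CK(\tau)\big(\|\psi\|+\tau\|\partial_i\psi\|\big). \tag{B2}
$$

The curves $\Lambda_t=\Lambda_A+t\Delta$, $0\le t\le1$, are all admissible. Fix $\rho$ and $\xi$. Let $h^t(m)$ be the waveform along $\Lambda_t$, and let $g_i(m)$ be $\partial h/\partial\Lambda_i$ at the same point. Both are uniformly Lipschitz in $m$.

With $n=d-\rho h^t(m)$, the conditional data density is $p_t=\int\mu\,\gamma(n)\,dm$. Its derivative is

$$
\partial_tp_t=\rho\sum_i\int\mu\,\gamma(n)\,\Delta(m_i)\,(g_i\cdot n)\,dm .
$$

Insert Eq. (B1) with $\tau=1/\rho$ and integrate the $v'$ term by parts. There are no boundary terms, so $\partial_tp_t=\int\mu\gamma\,U\,dm$, where

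$$
U=\rho\sum_i\Big\{u(m_i)\,g_i\!\cdot\!n-v(m_i)\Big[(\partial_i\ln\mu)\,g_i\!\cdot\!n+\partial_ig_i\!\cdot\!n-\rho\,g_i\!\cdot\!\partial_ih^t+\rho\,(g_i\!\cdot\!n)(\partial_ih^t\!\cdot\!n)\Big]\Big\}.
$$

By the Cauchy–Schwarz inequality,

$$
4\|\partial_t\sqrt{p_t}\|^2=\int\frac{(\partial_tp_t)^2}{p_t}\le\mathbb E\,U^2\le C\rho^2\big(\|u\|^2+\rho^2\|v\|^2\big)\le C\rho^2K(1/\rho)^2 .
$$

Integrating over $t$ bounds $\|\sqrt{p_1}-\sqrt{p_0}\|^2$ by the same expression.

Let $H_+$ be the Hellinger distance when $\rho$ and $\xi$ are revealed along with $d$. Discarding information cannot increase the distance, so averaging over $\rho$ and $\xi$ gives

$$
H^2\le H_+^2\le C\rho_0^3\sum_ka_k^2\int_{\rho_0}^\infty\frac{d\rho}{\rho^2+k^2}\le C\mathcal D^2. \tag{B3}
$$

The last step uses $\rho^2+k^2\ge(\rho+k)^2/2$. ∎

## Appendix C: Lower bound on the Hellinger distance

For any statistic $X$, the Cauchy–Schwarz inequality gives

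$$
|\mathbb E_BX-\mathbb E_AX|\le2H\,(\mathbb E_AX^2+\mathbb E_BX^2)^{1/2}. \tag{C1}
$$

We construct an $X$ with mean difference at least $c\mathcal D^2$ and second moments at most $C\mathcal D^2$. It probes each mass scale with events loud enough to resolve that scale. Throughout, $F(m)=w_1\Delta(m_1)+w_2\Delta(m_2)$ is the difference in $\tilde\Lambda$ between the models.

### 1. From binaries to single stars

**Lemma 4.** *There are a compact set $Q\subset\{\mathcal M>0,\ 0<\eta<1/4\}$ and a linear map $\varphi\mapsto G$, from smooth cosine series to smooth functions supported in $Q$, such that for every continuous $\Delta$,*

$$
\int_{I^2}\bar\mu\,G(y(m))\,F(m)\,dm=\langle\varphi,\Delta\rangle. \tag{C2}
$$

*Moreover, $\|G\|_\infty\le C\|\varphi\|_\infty$ and $\|\nabla^lG\|\le C\sum_{l'\le l}\|\varphi^{(l')}\|$ for $l\le4$.*

*Proof.* For three masses $m_a,m_b,m_c$, write $w_{ab}=w(m_a,m_b)$ and $F_{ab}=F(m_a,m_b)$, and similarly for the other pairs. Direct substitution shows that

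$$
\Delta(m_a)=\frac{w_{bc}w_{ca}F_{ab}-w_{ba}w_{ca}F_{bc}+w_{ba}w_{cb}F_{ca}}{w_{ab}w_{bc}w_{ca}+w_{ac}w_{ba}w_{cb}}. \tag{C3}
$$

The denominator is positive.

Take a finite smooth partition of unity $\chi_r$ on $I$. Let each $\chi_r$ be supported in an interval shorter than $\pi/2$, within a small neighborhood of $I$. For each $r$, choose smooth probability densities $\beta_r,\beta_r^*$ supported inside $I$, so that the supports of $\chi_r,\beta_r,\beta_r^*$ are disjoint.

Multiply Eq. (C3) by $\varphi(m_a)\chi_r(m_a)\beta_r(m_b)\beta_r^*(m_c)$, integrate over $I^3$ and sum over $r$. Since $F$ is symmetric, the result is $\langle\varphi,\Delta\rangle=\int_{I^2}\Phi F\,dm$, with

$$
\Phi(m)=\varphi(m_1)V_1(m)+\int_I\varphi(m_a)V_2(m_a,m)\,dm_a .
$$

The kernels $V_1,V_2$ are fixed and smooth. Their supports in $m$ are compact and avoid the diagonal.

Symmetrize $\Phi$ and divide by $\bar\mu$, extended smoothly just beyond the edges of $I^2$. The quotient is a smooth function $G$ of $y$, because $m\mapsto y$ is a diffeomorphism on $m_1>m_2$. The stated bounds follow from the formula for $\Phi$. ∎

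### 2. Decomposition into mass scales

Let $S_\tau$ multiply the $k$th cosine coefficient by $e^{-k^2\tau^2}$. This is Gaussian smoothing of the even periodic extension. For any curve $\Lambda$ with Lipschitz constant at most $2L$,

$$
|S_\tau\Lambda-\Lambda|\le C\tau,\qquad|(S_\tau\Lambda)'|\le C,\qquad|(S_\tau\Lambda)''|\le C/\tau. \tag{C4}
$$

Set $\tau_j=2^{-j}/\rho_0$ and $K_j=K(\tau_j)$, and define

$$
\varphi_0=S_{\tau_0}\Delta,\qquad\varphi_j=(S_{\tau_j}-S_{\tau_{j-1}})\Delta\quad(j\ge1).
$$

Let $G_j$ be the image of $\varphi_j$ under Lemma 4. Then

$$
\|G_j\|_\infty\le C\tau_j,\qquad\tau_j^l\|\nabla^lG_j\|\le CK_j\ \ (l\le4),\qquad\|S_{\tau_j}\Delta\|\le K_j. \tag{C5}
$$

The first bound follows from Eq. (C4) for $j\ge1$ and from $\rho_0\|\Delta\|_\infty\le\Gamma$ for $j=0$. The others follow from $x^le^{-x^2}\le C(1+x^2)^{-1/2}$, where $C=1$ suffices for $l=0$.

The multipliers defining the $\varphi_j$ are nonnegative, so $\langle\varphi_j,\Delta\rangle\ge0$. We also have

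$$
\rho_0^3\sum_j\tau_j\langle\varphi_j,\Delta\rangle\ge c\mathcal D^2,\qquad\rho_0^3\sum_j\tau_jK_j^2\le C\mathcal D^2. \tag{C6}
$$

For the first inequality, consider one mode $k$. If $k\le\rho_0$, its multiplier at $j=0$ is at least $1/e$. Otherwise choose $j\ge1$ with $k\tau_j\in(1/2,1]$. The multiplier $e^{-k^2\tau_j^2}-e^{-4k^2\tau_j^2}$ then exceeds $1/3$, and $\tau_j>1/(2k)$. For the second inequality, summing geometric series gives $\sum_j\tau_j/(1+k^2\tau_j^2)\le C/(\rho_0+k)$.

### 3. A statistic for one scale

Write $\Theta=(\hat y,\hat\Lambda)$. Let $T_j(y)$ be the value of $\tilde\Lambda$ predicted by the curve $S_{\tau_j}\Lambda_A$, multiplied by a fixed smooth cutoff. The cutoff equals one near $Q$ and has compact support in $\{\mathcal M>0,\ 0<\eta<1/4\}$. By Eq. (C4), $T_j$ and $\nabla T_j$ are bounded and $|\nabla^2T_j|\le C/\tau_j$. Define

$$
X_j(x)=G_j(\hat y(x))\,\big[\hat\Lambda(x)-T_j(\hat y(x))\big].
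$$

**Lemma 5.** *Fix $\xi$, a number $\lambda\in[1/2,4]$ and a data vector $z$. Put $s=|z|/\tau_j$ and $x_t(m)=\lambda h^t(m)+z$, with $h^t$ as in Appendix B. For $0\le t\le1$,*

$$
\Big|\frac{d}{dt}\int\mu\,X_j(x_t)\,dm-\int\mu\,G_j(y)F\,dm\Big|\le Cs(1+s)^2K_j^2, \tag{C7}
$$

$$
\int\mu\,X_j(x_t)^2\,dm\le C(1+s)^6\tau_j^2K_j^2. \tag{C8}
$$

*Proof.* We drop the index $j$ and evaluate hatted quantities at $x_t(m)$. By (A1) and (A2), both $\hat y-y$ and $\partial_i(\hat y-y)$ are $O(|z|)$. Choose $b=C|z|$ so that $|\hat y-y|\le b$, and define

$$
G^*(m)=\sum_{l\le2}\tau^l\sup_{|\delta|\le b}|\nabla^lG(y(m)+\delta)|.
$$

*Step 1: the size of $G^*$.* We claim that

$$
\|G^*\|_{L^2(I^2)}\le C(1+s)^2K. \tag{C9}
$$

For a smooth function $g$ on the plane, apply the fundamental theorem of calculus in each coordinate, followed by Minkowski's inequality. This gives

$$
\Big\|\sup_{|\delta|\le b}|g(\cdot+\delta)|\Big\|\le C\big(\|g\|+b\|\nabla g\|+b^2\|\nabla^2g\|\big).
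$$

If $b$ is below a small fixed constant, $G^*$ is supported where the Jacobian of $m\mapsto y$ is bounded away from zero. Equation (C9) then follows from Eq. (C5).

For larger $b$, integrating the mixed second derivative over a quadrant gives

$$
\|\nabla^lG\|_\infty\le C\|\nabla^{l+2}G\|\le C\tau^{-l-2}K\qquad(l\le2). \tag{C10}
$$

In this case $\tau^{-2}\le Cs^2$, so Eq. (C9) holds again.

*Step 2: the mean.* Differentiating (A2) with respect to $\Lambda_i$ shows that

$$
\zeta_i=\lambda g_i\cdot\nabla\hat y,\qquad\zeta_i^*=\lambda g_i\cdot\nabla\hat\Lambda-w_i
$$

vanish identically when $z=0$. The derivatives of $\Theta$ are bounded, so $\zeta_i$, $\zeta_i^*$ and their mass derivatives are $O(|z|)$.

The chain rule gives

$$
\frac{d}{dt}X(x_t)=G(y)F+\sum_i\Delta(m_i)E_i,
$$

where

$$
E_i=w_i\big[G(\hat y)-G(y)\big]+\zeta_i^*G(\hat y)+\zeta_i\cdot\big[(\hat\Lambda-T)\nabla G-G\nabla T\big](\hat y).
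$$

Each term is at most $C|z|\tau^{-1}G^*$. For the first term this is the mean value theorem. A mass derivative costs at most one more factor of $\tau^{-1}$, from $\nabla^2G$ or $\nabla^2T$. For the first term we also use $\partial_i(\hat y-y)=O(|z|)$. Hence

$$
|E_i|+\tau|\partial_iE_i|\le CsG^*.
$$

Applying Eq. (B2) with $\psi=\mu E_i$, and then Eq. (C9), proves Eq. (C7).

*Step 3: the second moment.* Wherever $G(\hat y)\ne0$,

$$
|\hat\Lambda-T(\hat y)|\le C(\tau+|z|+|F|).
$$

If the cutoff in $T$ equals one at $y$, this follows from (A2) and Eq. (C4). Otherwise $|z|\ge c$, and the bound is trivial.

Now use $|\Delta|\le|S_\tau\Delta|+C\tau$ and $\|G\|_\infty\le C\tau$ to obtain

$$
|X(x_t)|\le C\tau\big[(1+s)G^*+|S_\tau\Delta(m_1)|+|S_\tau\Delta(m_2)|\big].
$$

Equations (C5) and (C9) then give Eq. (C8). ∎

### 4. Combining the scales

The SNR is unknown, so we estimate it with the device of Gaussian data splitting [21]. Draw a standard Gaussian vector $n'$ independent of everything else. Adjoining $n'$ to the data changes neither $H$ nor $H_+$.

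The vectors $n_\pm=n\pm n'$ are independent. Put $R=|d+n'|=|\rho h+n_+|$. Since $|h|=1$, the conditional law of $R$ depends only on $\rho$. Therefore $(\rho,R)$ is independent of $(m,\xi,n_-)$ and has the same law under both models.

For a small constant $\kappa>0$, to be fixed below, put $R_j=1/(\kappa\tau_j)$ and define

$$
X=\sum_{j\ge0}\mathbf 1\{R_j\le R<2R_j\}\;\tau_j^{-2}\,X_j\!\Big(\frac{d-n'}{R_j}\Big).
$$

At most one term is nonzero. Call an event in the $j$th bin *regular* if $1/2\le\rho/R_j\le4$. Split $X=X_{\rm reg}+X_{\rm irr}$ accordingly. In the estimates below, the constants do not depend on $\kappa$.

*Regular events.* The probability $P_j$ of a regular event in bin $j$ satisfies

$$
P_j\asymp(\rho_0/R_j)^3=\kappa^3\rho_0^3\tau_j^3
$$

for small $\kappa$. The upper bound follows from $\rho\ge R_j/2$. For the lower bound, require $5/4\le\rho/R_j\le7/4$ and $|n_+|<R_j/4$.

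On a regular event, Lemma 5 applies with $\lambda=\rho/R_j$, $z=n_-/R_j$ and $s=\kappa|n_-|$. Integrate Eq. (C7) over $t$, average over $\xi$ and $n_-$, and use Eqs. (C2) and (C6). This gives

$$
\mathbb E_BX_{\rm reg}-\mathbb E_AX_{\rm reg}\ge\sum_jP_j\tau_j^{-2}\big(\langle\varphi_j,\Delta\rangle-C\kappa K_j^2\big)\ge(c\kappa^3-C\kappa^4)\mathcal D^2 .
$$

Likewise, Eq. (C8) gives, under either model,

$$
\mathbb EX_{\rm reg}^2\le C\sum_jP_j\tau_j^{-2}K_j^2\le C\kappa^3\mathcal D^2 .
$$

*Irregular events.* An irregular event in bin $j$ requires $|n_+|\ge R_j/2$. This has probability at most $CR_j^{-9}=C\kappa^9\tau_j^9$. Equation (C10) gives $|X_j|\le C\tau_j^{-2}K_j$. Since $\rho_0\ge1$, under either model

$$
\mathbb EX_{\rm irr}^2\le C\kappa^9\sum_j\tau_jK_j^2\le C\kappa^9\mathcal D^2 .
$$

The variable $X_{\rm irr}$ is a statistic of the experiment in which $\rho$ is revealed. Equation (C1) for that experiment, together with Eq. (B3), bounds its mean difference by $C\kappa^{9/2}\mathcal D^2$.

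*Conclusion.* Adding the two parts,

$$
\mathbb E_BX-\mathbb E_AX\ge\big(c\kappa^3-C\kappa^4-C\kappa^{9/2}\big)\mathcal D^2,\qquad\mathbb E_AX^2+\mathbb E_BX^2\le C\mathcal D^2 .
$$

Fix $\kappa$ small enough that the first coefficient is positive. Equation (C1) then yields $H\ge c\,\mathcal D$. ∎
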